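\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CB}{\mathcal B}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathrm N}
\newcommand{\ov}{\overline}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
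\title{The parity and the size of the Selmer groups of Fermat Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; 11G40; 11N45}

\begin{abstract}
Let $J$ be the Jacobian of a quotient of the curve $X^p+Y^p=\delta$, and let $S+1$ be the dimension of its Selmer group at the ramified prime of the $p$-th cyclotomic field. Shu proved that $(-1)^S$ is the root number of $J$ when $p\ge5$ is regular and every prime factor of $\delta$ has even order modulo $p$. We remove these hypotheses and pass from the parity of $S$ to its value. For every odd prime $p$ we give an elementary lower bound for $S$ which has the parity of $S$. It equals $S$ for almost all $\delta$, and we find the exact order of magnitude of the number of exceptions. Half the difference is a sum of $(p-1)/2$ defects, which we show to follow independent Cohen--Lenstra laws.
\end{abstract}
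\maketitle

\noindent{\bf Notations.} Throughout, $p$ is an odd prime, $g=(p-1)/2$, and $\omega$ is a root of unity of order $p$. Put $K=\Q(\omega)$, $\Pi=\omega-\omega^{-1}$ and $\Delta=\Gal(K/\Q)$, and let $\mu:\Delta\to\Fp^\times$ be the cyclotomic character. The $\mu^j$-eigenspace of an $\Fp[\Delta]$-module $M$ is $M(j)$, with $j$ taken modulo $p-1$. The least non-negative residue of $h\in\Fp$ is $\ov h$, and $f_\ell$ is the order modulo $p$ of a prime $\ell\ne p$. The letter $\delta$ denotes a positive $p$-th power-free integer, and \emph{the letter $i$ always runs over $2,4,\dots,p-1$}. Implied constants may depend on $p$.

\section{Introduction}

Fix positive integers $r,s,t$ with sum $p$. The smooth projective curve given by
\[y^p=x^r(\delta-x)^s\]
is a quotient of genus $g$ of the Fermat curve $X^p+Y^p=\delta$. Its Jacobian $J=J_{r,s,t;\delta}$ has complex multiplication by $\CO_K$. Let $\epsilon=\epsilon_{r,s,t;\delta}$ be the root number of $J_{/\Q}$, let $\Sel\subset K^\times/K^{\times p}$ be the Selmer group of the isogeny $\Pi$ of $J_{/K}$, and put
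\[S=S_{r,s,t;\delta}=\dim_K J(K)\otimes_{\CO_K}K+\dim_{\Fp}\Sha(J_{/K})[\Pi]=\dim_{\Fp}\Sel-1.\]
The parity conjecture for this descent is the equality
\begin{equation}\label{pc}
\epsilon=(-1)^S.
\end{equation}

For $\delta=1$ the descent goes back to Faddeev \cite{Fa}, the root numbers to Gross and Rohrlich \cite{GR}, and bounds at irregular primes to McCallum \cite{Mc}. Stoll \cite{St} treated certain hyperelliptic twists. The main theorem of Shu \cite[Theorem 1.1]{Shu} is that \eqref{pc} holds when $p\ge5$ is regular, $p\nmid\delta$, and $f_\ell$ is even for all $\ell\mid\delta$. These $\delta$ have density zero. For them $\Sel$ has an explicit basis, and \eqref{pc} is read off from a formula for $S$. Our aim is to find $S$ when no hypothesis is made on $p$ or $\delta$.

We first define the local invariants. Let $\Phi=\{h\in\Fp^\times:\ov{hr}+\ov{hs}+\ov{ht}=p\}$ be the CM type of $J$, and put
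\[\rho=r^rs^s\Bigl(\frac{\delta}{r+s}\Bigr)^{r+s},\qquad
d=\begin{cases}(r+s)\ord_p(\delta)&\text{if }p\mid\delta,\\ (\rho^{p-1}-1)/p&\text{if }p\nmid\delta.\end{cases}\]
Define a subset of $\{1,\dots,p-1\}$, containing exactly one of $m$ and $p-m$ for each $m$, by
\[I=\begin{cases}
\{\ov{dh}:h\in\Phi\}&\text{if }p\mid\delta,\\
\{g\}\cup\{g+2,\dots,p-1\}&\text{if $p\nmid\delta$ and $-2rstd$ is a nonzero square modulo $p$},\\
\{g+1,\dots,p-1\}&\text{otherwise.}
\end{cases}\]
Let $N_j$ be the number of primes $\ell\mid\delta$ with $\ell\ne p$ and $f_\ell\mid j$. The \emph{indices} of $\delta$ are the integers
\[a_i=N_i-N_{p-i}+\one_{i\in I}-
\begin{cases}0&\text{if }i<p-1,\\1&\text{if }i=p-1\text{ and }p\mid\delta,\\2&\text{if }i=p-1\text{ and }p\nmid\delta.\end{cases}\]
On the global side, put $S_j=\dim\Sel(j)$ for $1\le j\le p-2$ and $S_{p-1}=\dim\Sel(0)-1$, so that $S=\sum_jS_j$. The \emph{defects} of $\delta$ are the integers $e_i=\min(S_i,S_{p-i})$.

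\begin{thm}\label{A}
For every odd prime $p$, every $(r,s,t)$ and every $\delta$, we have $S_i-S_{p-i}=a_i$ for all $i$, and $\epsilon=(-1)^S$. In particular
\[S=\sum_i|a_i|+2\sum_ie_i,\]
and $e_i\ge0$ if $\delta>1$.
\end{thm}

The defects usually vanish, and we can say precisely how often they do not. Put
\[\alpha_j=\frac{\gcd(j,p-1)-1}{p-1},\qquad \theta=\min_i\bigl(\sqrt{\alpha_i}-\sqrt{\alpha_{p-i}}\bigr)^2.\]
Then $\theta>0$, because $\gcd(i,p-1)$ is even and $\gcd(p-i,p-1)$ is odd.

\begin{thm}\label{B}
For every odd prime $p$ and every $(r,s,t)$, we have $S=\sum_i|a_i|$ for almost all $\delta$. More precisely, as $X\to\infty$,
\[\#\Bigl\{\delta\le X:\ S\ne\sum_i|a_i|\Bigr\}\asymp
\frac{X}{(\log X)^{1/p}}+\frac{X}{(\log X)^{\theta}\sqrt{\log\log X}}.\]
\end{thm}

The first term dominates for $p=3$ and $p=5$. The second dominates for $p=7$, where $\theta=(\sqrt2-1)^2/6$. For $p=7$ the index $a_4$ is usually large and negative. Thus the odd eigenspaces of $\Sel$, which vanish under the hypotheses of \cite{Shu}, can be large for almost all $\delta$.

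\begin{coro}\label{clt}
For $c\in\Fp^\times$ put $\nu(c)=\sum_i\sgn(\alpha_i-\alpha_{p-i})(\one_{c^i=1}-\one_{c^{p-i}=1})$. Let $m_p=\sum_i|\alpha_i-\alpha_{p-i}|$ be the mean of $\nu$, and let $v_p$ be the mean of $\nu^2$. As $X\to\infty$, the distribution of
\[\frac{S-m_p\log\log X}{\sqrt{v_p\log\log X}},\qquad\delta\le X,\]
tends to the standard normal distribution.
\end{coro}

Finally we determine the law of the defects. For $a\in\Z$ and $e\ge0$ let
\[P_a(e)=p^{-e(e+|a|)}\frac{\eta_\infty}{\eta_e\,\eta_{e+|a|}},\qquad \eta_m=\prod_{j=1}^m(1-p^{-j}).\]
This is the limiting probability that a large random $m\times(m+|a|)$ matrix over $\Fp$ has rank $m-e$. Write $\mathbf a(\delta)=(a_i)$ and $\mathbf e(\delta)=(e_i)$.

\begin{thm}\label{C}
Let $\mathbf a$ be the vector of indices of at least one $\delta$. Then for every $\mathbf e\in\Z_{\ge0}^g$,
\[\lim_{X\to\infty}\frac{\#\{\delta\le X:\mathbf a(\delta)=\mathbf a,\ \mathbf e(\delta)=\mathbf e\}}{\#\{\delta\le X:\mathbf a(\delta)=\mathbf a\}}=\prod_iP_{a_i}(e_i).\]
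\end{thm}

So once the indices are given, Theorem \ref{A} is the only constraint on the numbers $S_j$. The limit does not involve the class group of $K$. Theorems \ref{B} and \ref{C} both come from Theorem \ref{uniform}, which is uniform in the numbers $N_j$. We do not obtain a closed formula for the defects of an individual $\delta$. Already for $(r,s,t;\delta)=(1,1,p-2;p)$ their vanishing is equivalent to Vandiver's conjecture (Remark \ref{vandiver}).

The equality \eqref{pc} by itself is equivalent to the $p$-parity conjecture for $J_{/\Q}$ (Remark \ref{corank}), on which see \cite{CFKS,Ne,BKNO}. It would therefore also follow from the recently announced results on the Birch and Swinnerton-Dyer conjecture discussed in \cite[\S1]{Ge}. We use none of these, and our main concern is the value of $S$.

The closest earlier work on that question is Chan's \cite{Ch}, for $p=3$. She obtains the index formula in that case, proves the upper bound $X(\log X)^{-1/3+o(1)}$ in Theorem \ref{B}, and computes moments. She also suggests that fixing the index should produce a non-constant law, like the one Kane and Thorne \cite{KT} found for $y^2=x^3-Dx$. Theorem \ref{B} shows that her exponent is optimal and removes the $o(1)$, and Theorem \ref{C} confirms her suggestion. Weiss and Zou \cite{WZ} conjecture a law of the same kind for elliptic curves with a point of order $3$. Koymans and Smith treat the second descent for $p=3$ in \cite{KS1}, and relate Selmer moments to Tamagawa ratios in \cite{KS2}. Smith \cite{Sm} studies twists by all characters of order $p$ of a number field; rational $\delta$ give only a thin set of such characters of $K$.

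In \S2 we carry out the local descents. For $p\nmid\delta$ and $p\ge5$ this is a short proof of a result of Faddeev and Shu; the case $p\mid\delta$ is not treated in \cite{Shu}. In \S3 we deduce Theorem \ref{A} by the duality argument of Cassels, Greenberg and Wiles \cite{Ca,Wi}, applied to each eigenspace, much as Schaefer and Stubley \cite{SS} do for class groups. In \S4 we prove equidistribution of power residue symbols by linear and bilinear estimates, in the tradition of \cite{HB,KP}. Our matrices also contain spin symbols in the sense of \cite{FIMR}, which we cannot control. In \S5 we show that these entries do not affect the law of the rank, and we complete the proofs.

\section{Local Descents}

\subsection{The descent map}
We use the following facts from \cite[\S\S4.1--4.2]{Shu}; see also \cite{Sc}. For a field $k\supset K$ one can identify $\mathrm H^1(k,J[\Pi])$ with $k^\times/k^{\times p}$ so that the Kummer map sends a $k$-rational divisor $\sum n_PP$ of degree zero, avoiding the zero and the pole of $x$, to $\prod x(P)^{n_P}$. Let $\CL_V\subset K_V^\times/K_V^{\times p}$ be the image of the Kummer map at a finite place $V$. By local duality $\CL_V$ is its own orthogonal complement for the Hilbert symbol. If $V\nmid p\delta$, it consists of the classes of units. The group $\Sel$ consists of the global classes lying in every $\CL_V$.

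\begin{lem}\label{points}
\begin{enumerate}
\item If $k'/K_V$ is finite, $x\in k'^\times$, and $x^r(\delta-x)^s$ is a $p$-th power in $k'$, then $\N_{k'/K_V}(x)\in\CL_V$.
\item We have $\delta\in\CL_V$. If $V\mid\delta$ and $V\nmid p$, then $\delta$ generates $\CL_V$.
\item We have $\sigma\CL_V=\CL_{\sigma V}$ for $\sigma\in\Delta$, and $\CL_V$ depends only on the class of $\delta$ in $K_V^\times/K_V^{\times p}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $z\in K_V^\times$ near $0$ the element $1-\delta z^p$ is a $p$-th power, so there is a $K_V$-point $P'$ with abscissa $z^{-p}$. For (1), apply the Kummer map to the trace of $P-P'$, where $P$ is a $k'$-point with abscissa $x$. Taking $x=\delta$ gives (2), since $\dim\CL_V=1$ for $V\nmid p$. For (3), the curve and the function $x$ are defined over $\Q$, and $(x,y)\mapsto(c^px,c^{r+s}y)$ identifies the curves attached to $\delta$ and $c^p\delta$.
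\end{proof}

\subsection{The place above $p$}
Write $k=K_\Pi=\Q_p(\lambda)$ with $\lambda^{p-1}=-p$, and normalize $\ord(\lambda)=1$. Let $k'/k$ be a finite unramified extension. The elements of $1+\lambda^{p+1}\CO_{k'}$ are $p$-th powers, and
\[(1+z\lambda)^p\equiv1+(z^p-z)\lambda^p\pmod{\lambda^{p+1}},\qquad z\in\CO_{k'}.\]
Hence $1+z\lambda^p$ is a $p$-th power in $k'$ if the residue of $z$ has trace zero to $\Fp$.

We attach a \emph{level} to each nontrivial class in $k^\times/k^{\times p}$. It is $0$ if the valuation is prime to $p$. Otherwise the class contains a principal unit $1+z$, and its level is $\ord(z)\in\{1,\dots,p\}$; this is well defined by the congruence above. The levels filter $k^\times/k^{\times p}$, and the $m$-th graded piece is a line on which $\Delta$ acts by $\mu^m$.

\begin{thm}\label{local}
The set of levels of the nontrivial elements of $\CL_\Pi$ is $I\cup\{0\}$ if $p\mid\delta$, and $I\cup\{p\}$ if $p\nmid\delta$.
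\end{thm}
\begin{proof}
Since $\dim\CL_\Pi=(p+1)/2=\#I+1$, it is enough to show that each of these levels occurs.

\smallskip\noindent{\bf Case I: $p\mid\delta$.} The element $\delta$ has level $0$. Let $h\in\Phi$, and put $n=\ov{hr}$ and $n'=\ov{hs}$, so that $n+n'<p$. As $\ord(\delta^{-n-n'})\equiv dh\pmod p$, we can choose $c\in\delta^{-n-n'}k^{\times p}$ with $\ord(c)=\ov{dh}$. Hensel's lemma gives a factorization in $\CO_k[T]$
\[T^n(1-T)^{n'}-c=P(T)Q(T),\qquad P=T^n+cP_1,\quad\deg P_1<n,\quad Q\equiv(1-T)^{n'}\pmod c.\]
Let $z$ be a root of $P$, let $k'=k(z)$, and put $x=\delta z$. Then $x^n(\delta-x)^{n'}=\delta^{n+n'}c$ is a $p$-th power, and hence so is $x^r(\delta-x)^s$. By Lemma \ref{points}, $\CL_\Pi$ contains $c$ and $\N_{k'/k}(z)$. Since $(1-z)^{n'}=cz^{-n}$, it also contains $\N_{k'/k}(1-z)$. Multiplying over the irreducible factors of $P$, we get $P(1)\in\CL_\Pi$.

The factorization shows that $P_1\equiv-(1-T)^{-n'}$ modulo $(c,T^n)$. Therefore
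\[P(1)\equiv1-c\sum_{j=0}^{n-1}\binom{n'+j-1}{j}=1-c\binom{n+n'-1}{n-1}\pmod{c^2}.\]
The binomial coefficient is prime to $p$, so $P(1)$ has level $\ov{dh}$.

\smallskip\noindent{\bf Case II: $p\nmid\delta$.} As in \cite{Fa,Shu}, we expand at the critical point. If $x=\frac{r\delta}{r+s}(1+z)$, then $x^r(\delta-x)^s=\rho^pG(z)$, where
\[G(z)=\frac{(1+z)^r(1-rz/s)^s}{1+pd}=\frac{1-\gamma z^2+\cdots}{1-d\lambda^{2g}}\in\Z_p[z],\qquad\gamma=\frac{r(r+s)}{2s}.\]
By Lemma \ref{points}, if $z,z'\in k'$ have positive valuation and $G(z),G(z')\in k'^{\times p}$, then the norm of $(1+z)/(1+z')$ lies in $\CL_\Pi$.

If $p\mid d$, then $G(z)\equiv1\pmod{\lambda^{p+1}}$ for all $z\in\lambda^{g+1}\CO_k$. This gives the levels $g+1,\dots,p$.

Suppose $p\nmid d$, and let $k'=k(w)$ with $w^2=d/\gamma$. This extension is unramified, and it is trivial exactly when $-2rstd$ is a square modulo $p$. Hensel's lemma, applied in the variable $z/\lambda^g$, gives $z_\pm\in k'$ with $G(z_\pm)=1$ and $z_\pm\equiv\pm w\lambda^g\pmod{\lambda^{g+1}}$. For $g+1\le m\le p$ we have
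\[G(z_++\lambda^m)\equiv1-2\gamma w\lambda^{g+m}\pmod{\lambda^{p+1}}.\]
This is a $p$-th power in $k'$ if $m\ge g+2$. It is also one if $m=g+1$ and $k'\ne k$, because $w$ then has trace zero. For these $m$ the group $\CL_\Pi$ contains
\[\N_{k'/k}\Bigl(1+\frac{\lambda^m}{1+z_+}\Bigr)\equiv1+[k':k]\lambda^m\pmod{\lambda^{m+1}},\]
which has level $m$. Finally, if $k'=k$, then $(1+z_+)/(1+z_-)\in\CL_\Pi$ has level $g$.
\end{proof}

\section{Selmer Groups and Root Numbers}

\subsection{The index formula}
From now on we write classes modulo $p$-th powers additively, and we write the Hilbert symbol at $V$ as $\omega^{\langle x,y\rangle_V}$. For a finite set $T$ of rational primes, let $H_T$ and $\CL_T$ be the direct sums of the $K_V^\times/K_V^{\times p}$ and of the $\CL_V$ over the places above $T$. Let $\langle\ ,\ \rangle_T$ be the sum of the local pairings. Since $\langle\sigma x,\sigma y\rangle_{\sigma V}=\mu(\sigma)\langle x,y\rangle_V$, the space $H_T(j)$ is dual to $H_T(1-j)$ and orthogonal to the other eigenspaces. For the same reason, if $V\mid\ell\ne p$, then
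\begin{equation}\label{oneplace}
\langle x,y\rangle_{\{\ell\}}=\frac{p-1}{f_\ell}\langle x,y\rangle_V\qquad\text{for }x\in H_{\{\ell\}}(j),\ y\in H_{\{\ell\}}(1-j).
\end{equation}

Fix once and for all a finite set $\Sigma\ni p$ of primes such that $\CO_K[1/\Sigma]$ is principal. For finite $T\supset\Sigma$, let $E_T$ be the group $\CO_K[1/T]^\times$ modulo $p$-th powers.

\begin{lem}\label{duality}
The space $E_T$ embeds in $H_T$ as its own orthogonal complement. If $T$ contains the prime factors of $\delta$, the left and right kernels of
\begin{equation}\label{pairing}
\langle\ ,\ \rangle_T:E_T(i)\times\CL_T(p-i)\longrightarrow\Fp
\end{equation}
are $\Sel(i)$ and $\Sel(p-i)$.
\end{lem}
\begin{proof}
If $x\in E_T$ is trivial in $H_T$, then $K(x^{1/p})/K$ is unramified and splits above $\Sigma$, so it is trivial. The image of $E_T$ is isotropic by the product formula. If there are $m$ places above $T$, then $\dim E_T=g+m$ and $\dim H_T=2g+2m$. This proves the first claim. The second follows, since $\Sel=E_T\cap\CL_T$ and both spaces are $\Delta$-stable and equal to their orthogonal complements.
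\end{proof}

\begin{prop}\label{index}
We have $S_i-S_{p-i}=a_i$ for all $i$.
\end{prop}
\begin{proof}
Let $T$ contain $\Sigma$ and the prime factors of $\delta$, and let $N'$ be the number of $\ell\in T$ with $\ell\nmid p\delta$ and $f_\ell\mid i$. By the equivariant unit theorem, $\Q\oplus(\CO_K[1/T]^\times\otimes\Q)$ is the permutation representation on the places above $T\cup\{\infty\}$. Since $p\nmid\#\Delta$ and $i$ is even, this gives
\[\dim E_T(i)=1+N_i+N'.\]
For $\ell\ne p$, the module $\CL_{\{\ell\}}$ is induced from a character of the decomposition group, which has order $f_\ell$. The character is $\mu$ if $\ell\nmid\delta$, and it is trivial if $\ell\mid\delta$, by Lemma \ref{points}. Together with Theorem \ref{local} this gives
\[\dim\CL_T(p-i)=N'+N_{p-i}+\one_{p-i\in I}+\one_{i=p-1}\one_{p\nmid\delta}.\]
By Lemma \ref{duality}, the difference of these two dimensions is $\dim\Sel(i)-\dim\Sel(p-i)$. Now use $1-\one_{p-i\in I}=\one_{i\in I}$ and the definition of $S_{p-1}$.
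\end{proof}

\subsection{Comparison with the root number}
Shu's formula \cite[\S3.5]{Shu} holds for all odd $p$ and all $\delta$. With the factors at $p$ and $\infty$ multiplied together, it reads
\begin{equation}\label{root}
\epsilon=\epsilon'\prod_{\ell\mid\delta,\ \ell\ne p}\leg{\ell},\qquad
\epsilon'=\begin{cases}-\leg{rstd}&\text{if }p\mid\delta,\\[3pt]-\leg{-rstd}&\text{if }p\nmid\delta,\ p\nmid d,\\[3pt]\leg{2}&\text{if }p\nmid\delta,\ p\mid d.\end{cases}
\end{equation}
(There $\rho$ is replaced by $\pm(r+s)^p\rho$, which does not change $d$ modulo $p$.)

\begin{proof}[Proof of Theorem \ref{A}]
The formula for $S$ follows from Proposition \ref{index}. If $\delta>1$, then $\delta$ is a nontrivial element of $\Sel(0)$, so all $S_j$ are non-negative.

It remains to prove \eqref{pc}. We have $S\equiv\sum_ia_i\pmod2$. A prime $\ell\ne p$ dividing $\delta$ contributes $(p-1)/f_\ell$ to $\sum_{j=1}^{p-1}N_j$, and $(-1)^{(p-1)/f_\ell}=\leg\ell$. So if $n$ is the number of even elements of $I$, we must show that $(-1)^n=-\epsilon'$ for $p\mid\delta$ and $(-1)^n=\epsilon'$ for $p\nmid\delta$.

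Suppose $p\mid\delta$. The sum $\ov{ir/d}+\ov{is/d}+\ov{it/d}$ equals $p$ if $i\in I$ and $2p$ otherwise. Eisenstein's form of Gauss's lemma says that $\leg c=(-1)^{\sum_i\ov{ic}}$. Hence $(-1)^n=\leg{rst/d^3}=-\epsilon'$.

Suppose $p\nmid\delta$. If $I=\{g+1,\dots,p-1\}$, then $(-1)^n=\leg2$ by Gauss's lemma, and \eqref{root} gives $\epsilon'=\leg2$. In the remaining case $g+1$ is replaced by $g$, and both signs change.
\end{proof}

\begin{remark}\label{corank}
Let $M$ be the quotient of $\Sha(J_{/K})[p^\infty]$ by its maximal divisible subgroup. It carries the nondegenerate alternating Cassels--Tate pairing, so $\#M$ is a square. The eigenspaces $M^\pm$ of complex conjugation are orthogonal, and $\Pi$ maps each into the other. These two maps are adjoint up to sign, so their images have the same order. Hence $\#M[\Pi]=\#M/\#\Pi M$ is a square. Thus $S$ has the parity of the $\CO_{K,\Pi}$-corank of $\Sel_{p^\infty}(J_{/K})$, which by Galois descent is the $\Z_p$-corank of $\Sel_{p^\infty}(J_{/\Q})$.
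\end{remark}

\begin{remark}\label{vandiver}
For $(r,s,t;\delta)=(1,1,p-2;p)$ we have $I=\{2,4,\dots,p-1\}$, so $\CL_\Pi$ has no odd part. The odd part of $\Sel$ then consists of the odd classes $x$ for which $K(x^{1/p})/K$ is unramified and split at $\Pi$. Since $(\Pi)$ is principal, Kummer theory identifies it with the dual of the even part of $\Cl(K)/p$. Therefore
\[S=\frac{p-3}{2}+2\dim\Cl(\Q(\omega+\omega^{-1}))[p],\qquad\text{while}\qquad\sum_i|a_i|=\frac{p-3}2.\]
\end{remark}

\section{Power Residue Symbols}

\subsection{Two character sums}
For each prime $\ell\notin\Sigma$ choose a prime $\fl$ of $K$ above it, and put $[x,\ell]=\langle x,\ell\rangle_\fl$. We normalize the Hilbert symbol so that $\omega^{[x,\ell]}$ is the power residue symbol when $x$ is a unit at $\fl$. For such $x$,
\begin{equation}\label{tame}
\langle x,y\rangle_\fl=-\langle y,x\rangle_\fl=\ord_\fl(y)\,[x,\ell].
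\end{equation}
The quotient $E_{\Sigma\cup\{\ell\}}/E_\Sigma$ is the permutation module on the primes above $\ell$. So for each $j$ divisible by $f_\ell$ we can choose $\pi_{\ell,j}\in E_{\Sigma\cup\{\ell\}}(j)$ with $\ord_\fl(\pi_{\ell,j})=1$. We take $\pi_{\ell,0}=\ell$.

For $f\mid p-1$ let $K_f$ be the subfield with $[K:K_f]=f$. Suppose $x$ lies in the sum of the $E_T(j)$ with $f\mid1-j$. Then $\Gal(K/K_f)$ acts on $x$ through $\mu$, so the Kummer character of $x$ is invariant under this group. It therefore extends uniquely to a character of order dividing $p$ of the absolute Galois group of $K_f$. Let $\chi_x$ be the $f$-th power of the extension, viewed as a ray class character. It has order $p$ if $x\ne0$, and its conductor divides $p^{O(1)}\prod_{q\in T}q$. If $\ell\notin T$ and $f_\ell=f$, then $\fl\cap K_f$ has norm $\ell$ and
\begin{equation}\label{hecke}
\chi_x(\fl\cap K_f)=\omega^{[x,\ell]}.
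\end{equation}

We use two classical estimates for a nonprincipal ray class character $\chi$ of $K_f$ with modulus $\mathfrak m$. The first is a weak form of Landau's bound \cite{La}:
\begin{equation}\label{landau}
\sum_{\N\mathfrak a\le M}\chi(\mathfrak a)\ll\N\mathfrak m\cdot M^{1-1/p}.
\end{equation}
The second is the prime ideal theorem \cite[Theorems 5.13 and 5.35]{IK}. If $\chi$ is not real, so that there is no exceptional zero, and $\log\N\mathfrak m\ll\sqrt{\log M}$, then for some constant $c_0>0$
\begin{equation}\label{pnt}
\sum_{\N\mathfrak p\le M}\chi(\mathfrak p)\ll M\exp(-c_0\sqrt{\log M}).
\end{equation}

\begin{lem}\label{linear}
Let $x\in E_T(j)$ be nonzero, let $f\mid\gcd(1-j,p-1)$, and suppose $\sum_{q\in T}\log q\le\sqrt{\log M}$. Then
\[\sum_{\ell\le M,\ \ell\notin T,\ f_\ell=f}\Bigl(\one_{[x,\ell]=0}-\frac1p\Bigr)\ll M\exp(-c_0\sqrt{\log M}).\]
\end{lem}
\begin{proof}
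As $x$ is an eigenvector, the vanishing of $[x,\ell]$ does not depend on the choice of $\fl$. So the summand equals $\frac1p\sum_{m=1}^{p-1}\chi_x^m(\mathfrak p)$ for every prime $\mathfrak p$ of $K_f$ above $\ell$. These $\mathfrak p$ are the primes of degree one outside $T$ which are inert in $K$. Inertness is detected by the characters $\psi$ of $\Gal(K/K_f)$, and the primes of higher degree or above $T$ contribute $O(\sqrt M)$. Each $\chi_x^m\psi$ has order divisible by $p$, so \eqref{pnt} applies.
\end{proof}

Put $\kappa=2p^2$.

\begin{lem}\label{bilinear}
Let $f,f'\mid p-1$. Let $c_j\in\Fp$, not all zero, be indexed by the $j$ with $f'\mid j$ and $f\mid1-j$, and put $x_q=\sum_jc_j\pi_{q,j}$. Let $\beta,\beta'$ be complex functions bounded by $1$, supported on primes outside $\Sigma$ of orders $f,f'$ respectively. Then for $M,Y\ge1$,
\[\sum_{q>Y}\ \sum_{q^\kappa<\ell\le M/q}\beta'(q)\beta(\ell)\,\omega^{[x_q,\ell]}\ll MY^{-1/2}.\]
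\end{lem}
\begin{proof}
Consider the part with $Q<q\le2Q$, and put $R=M/Q$. We may assume $R>Q^\kappa$. Write $\chi_q=\chi_{x_q}$. By \eqref{hecke} and the Cauchy--Schwarz inequality, the square of the absolute value of this part is at most
\[R\sum_{\N\mathfrak a\le R}\Bigl|\sum_{\substack{Q<q\le2Q\\q^\kappa<\N\mathfrak a\le M/q}}\beta'(q)\chi_q(\mathfrak a)\Bigr|^2,\]
where $\mathfrak a$ runs over all integral ideals of $K_f$. Expand the square. The diagonal terms give $O(R^2Q)$.

The divisors above $q$ of the $\pi_{q,j}$ are nonzero modulo $p$ and lie in different eigenspaces, so $\chi_q$ is ramified above $q$. Hence for $q\ne q'$ the character $\chi_q\ov{\chi_{q'}}$ is nonprincipal, with modulus of norm $O(Q^{2p-2})$. It is summed over the ideals whose norm lies in an interval. By \eqref{landau} this sum is $O(Q^{2p-2}R^{1-1/p})=O(RQ^{-2})$, so the other terms give $O(R^2)$. The part considered is therefore $O(MQ^{-1/2})$. Now sum over $Q=Y,2Y,4Y,\dots$.
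\end{proof}

\subsection{Equidistribution}
Let $X$ be large and put
\[L=\log\log X,\qquad Y=\exp(L^5),\qquad Z=\exp(L^{14}),\qquad b=L/\sqrt{\log L}.\]
Then $p^{O(b)}=(\log X)^{o(1)}$. We call a quantity \emph{negligible} if it is $O_A(X(\log X)^{-A})$ for every $A$.

Suppose $\delta=\delta_0\ell_1\cdots\ell_n$, where $\delta_0$ has no prime factor above $Y$ and $Y<\ell_1<\dots<\ell_n$ are primes. Two indices $u,v$ are \emph{close} if $\ell_v\le\ell_u^\kappa$ and $\ell_u\le\ell_v^\kappa$, and \emph{far} otherwise. We call $\delta\le X$ \emph{good} if it has such a factorization with $1\le n\le L^2$, it has at most $b$ distinct prime factors up to $Z$, and each index is close to at most $b$ indices.

\begin{lem}\label{good}
The number of $\delta\le X$ which are not good is negligible.
\end{lem}
\begin{proof}
Only $O(X/Y)$ integers up to $X$ are divisible by the square of a prime above $Y$. If the reciprocals of a set of primes have sum $\Lambda$, at most $X\Lambda^m/m!\le X(3\Lambda/m)^m$ integers up to $X$ are divisible by $m$ of these primes. Apply this with $m=\lceil L^2\rceil$ to all primes up to $X$, where $\Lambda=L+O(1)$. Then apply it with $m=\lceil b\rceil$ to the primes up to $Z$, and to the primes in each of the intervals $[\exp(\kappa^j),\exp(\kappa^{j+3})]$ with $0\le j\le L$. In these cases $\Lambda=O(\log L)$, and $m\log(m/3\Lambda)\gg L\sqrt{\log L}$. Finally, an integer $\delta$ which fails only the condition $n\ge1$ is at most $Y^{pb}$.
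\end{proof}

Let $\delta$ be good. Write $f_u=f_{\ell_u}$ and $\pi_{u,j}=\pi_{\ell_u,j}$, and let $T_0$ consist of $\Sigma$ and the prime factors of $\delta_0$. Note that $\dim H_{T_0}=O(b)$. We attach three kinds of data to $\delta$.
\begin{itemize}
\item Its \emph{shape} consists of $\delta_0$, $n$, the orders $f_u$, the set of close pairs, and the set of $u$ with $\ell_u>Z$.
\item Its \emph{near data} are the images of all $\pi_{u,j}$ in $H_{T_0}$, the linear forms $[\,\cdot\,,\ell_u]$ on $E_{T_0}$, and the symbols $[\pi_{u,j},\ell_v]$ for close $u,v$, including $u=v$.
\item Its \emph{far symbols} are the $\xi_{u,v,j}=[\pi_{u,j},\ell_v]$ for far $u<v$ and all $j$ with $f_u\mid j$ and $f_v\mid1-j$.
\end{itemize}
The shape determines the $N_j$, and every integer up to $X$ with the shape of a good integer is good. A \emph{cell} is the set of all good $\delta$ with a given shape and given near data. For fixed $\delta_0$ the three kinds of data take $\exp(O(L^4))$ values. Since $\sum1/\delta_0\ll\log X$, errors of size $O(X\delta_0^{-1}Y^{-1/3})$ remain negligible when summed over all $\delta_0$ and all these values.

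The following condition depends only on the cell of $\delta$:
\[\text{no nonzero $x\in E_{T_0}(j)$ satisfies $[x,\ell_v]=0$ for all $v$ with $f_v\mid1-j$.}\leqno{(*_j)}\]

\begin{prop}\label{equi}
\begin{enumerate}
\item Let $\CB$ be the set of good $\delta$ of a given shape. At most $p^{O(b)-N_{1-j}}\#\CB+O(X\delta_0^{-1}Y^{-1/3})$ of its elements violate $(*_j)$.
\item Let $\CB$ be a cell with $m$ far symbols. Each vector in $\Fp^m$ is the vector of far symbols of $p^{-m}\#\CB+O(X\delta_0^{-1}Y^{-1/3})$ elements of $\CB$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) There are $m\ge N_{1-j}-b$ indices $v$ with $\ell_v>Z$ and $f_v\mid1-j$. Fix a nonzero $x\in E_{T_0}(j)$. Write $\prod_v\one_{[x,\ell_v]=0}-p^{-m}$ as a telescoping sum of $m$ terms, each equal to some $\one_{[x,\ell_v]=0}-1/p$ times a function of the other primes which is bounded by $1$. In such a term fix the other primes, with product $\delta_1$. Then $\ell_v$ runs over the primes of order $f_v$ in a subinterval of $(Z,X/\delta_0\delta_1]$. Since $\sum_{q\in T_0}\log q\ll L^6$ and $\sqrt{\log Z}=L^7$, Lemma \ref{linear} bounds the sum over $\ell_v$ by $O(X/(\delta_0\delta_1Y))$. Now sum over $\delta_1\le X$, over the $m$ terms, and over the $p^{O(b)}$ choices of $x$.

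(2) By orthogonality it suffices to bound the sum over $\CB$ of $\omega^{\sum c_{u,v,j}\xi_{u,v,j}}$ when some coefficient is nonzero. Choose $u<v$ carrying a nonzero coefficient, and fix all the primes other than $\ell_u$ and $\ell_v$, with product $\delta_1$. The only conditions defining $\CB$ that involve both $\ell_u$ and $\ell_v$ are $\ell_v>\ell_u^\kappa$ and $\ell_u\ell_v\le X/\delta_0\delta_1$. The only far symbols that involve both are the $\xi_{u,v,j}$. Everything else can be absorbed in the coefficients $\beta'$ and $\beta$ of Lemma \ref{bilinear}, which gives the bound $O(X\delta_0^{-1}\delta_1^{-1}Y^{-1/2})$. Now sum over $\delta_1\le X$.
\end{proof}

\section{The Distribution of the Selmer Groups}

\subsection{Random linear forms}
Let $W$ be an $\Fp$-space of dimension $m$, with subspaces $W_0$ and $U_1,\dots,U_n\supset W_0$. Let $\varphi_1,\dots,\varphi_{n_0}$ be fixed linear forms on $W$. Let $\psi_1,\dots,\psi_n$ be independent random linear forms, where $\psi_v$ is uniform among the forms with a prescribed restriction to $U_v$. Suppose that $n_0$, $\dim W_0$ and all $\dim U_v$ are at most $B$, and that each $x\notin W_0$ lies in $U_v$ for at most $B$ indices $v$. Put $a=m-n_0-n$, and write the rank of the whole system of forms as $\min(m,n_0+n)-e$. Consider the conditions:
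\begin{itemize}
\item[(H1)] the restrictions of the $\psi_v$ to $W_0$ have no common zero other than $0$;
\item[(H2)] the forms $\varphi_1,\dots,\varphi_{n_0}$ are linearly independent.
\end{itemize}
The proof of the next lemma exposes the rows in stages, a standard device for random matrices; compare \cite{Ma}.

\begin{lem}\label{random}
\begin{enumerate}
\item If $a\le0$ and {\rm(H1)} holds, or if $a\ge0$ and {\rm(H2)} holds, then $e>0$ with probability at most $p^{2B-|a|}$.
\item If {\rm(H1)} and {\rm(H2)} hold, the total variation distance between the law of $e$ and $P_a$ is $O\bigl((n+1)p^{2B-\min(m,n)/2}\bigr)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use two bounds, valid for any $h\le n$. First, $\psi_v(x)$ is uniform when $x\notin U_v$. So a given $x\notin W_0$ is killed by $\psi_1,\dots,\psi_h$ with probability at most $p^{B-h}$. Second, a given linear relation involving some $\psi_v$ holds with probability at most $p^{B-m}$. So under (H2) the forms $\varphi_1,\dots,\varphi_{n_0},\psi_1,\dots,\psi_h$ are dependent with probability at most $p^{n_0+h+B-m}$. Taking $h=n$, and summing the first bound over $x$, proves (1).

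For (2), take $h=\lfloor\min(m,n)/2\rfloor$. We may assume $h\ge2B$. The restrictions to $W_0$ are not random, so we can reorder the $\psi_v$ to make (H1) hold for $\psi_1,\dots,\psi_h$. Let $W'$ be the common kernel of these forms and of the fixed ones. The union of the $U_v$ has at most $np^B$ elements. By the two bounds, outside an event of probability at most $(n+1)p^{2B-h}$ we have
\[\dim W'=m-n_0-h\quad\text{and}\quad W'\cap U_v=0\text{ for all }v.\]
Given such $\psi_1,\dots,\psi_h$, the remaining $\psi_v$ restrict to independent uniform forms on $W'$. They give a uniform matrix with side lengths $m'$ and $m'+|a|$, where $m'\ge h-B$, and its rank is $m'-e$. By the usual count of matrices of given rank, each value $e\le m'$ then has probability
\[P_a(e)\,\frac{\eta_{m'}\,\eta_{m'+|a|}}{\eta_{m'-e}\,\eta_\infty}=P_a(e)\bigl(1+O(p^{e-m'})\bigr).\]
This law is within $O(p^{-m'})$ of $P_a$, uniformly in $a$.
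\end{proof}

\subsection{A uniform distribution law}
We call $(N_1,\dots,N_{p-1})$ the \emph{type} of $\delta$, and put $D_i=N_i-N_{p-i}$, so that $|a_i-D_i|\le2$. Note that $N_1$ counts the prime factors congruent to $1$ modulo $p$, and that $N_j\ge N_1$ for all $j$.

\begin{thm}\label{uniform}
Let $\CD$ be the set of $1<\delta\le X$ of a given type. Let $\CD_{\mathbf a}$ be its subset with indices $\mathbf a$, and $\CD_{\mathbf a,\mathbf e}$ the subset of $\CD_{\mathbf a}$ with defects $\mathbf e$. Uniformly in the type, for every $A$ and every $i$,
\begin{align}
\sum_{\mathbf a,\mathbf e}\Bigl|\#\CD_{\mathbf a,\mathbf e}-\#\CD_{\mathbf a}\prod_{i}P_{a_{i}}(e_{i})\Bigr|&\le p^{-N_1/2}(\log X)^{o(1)}\#\CD+O_A\bigl(X(\log X)^{-A}\bigr),\label{law}\\
\#\{\delta\in\CD:e_i>0\}&\le p^{-|D_i|}(\log X)^{o(1)}\#\CD+O_A\bigl(X(\log X)^{-A}\bigr).\label{tail}
\end{align}
\end{thm}
\begin{proof}
By Lemma \ref{good} we may restrict to good $\delta$. Fix a nonempty cell in $\CD$, and for $\delta$ in it let $T=T_0\cup\{\ell_1,\dots,\ell_n\}$. Since $\pi_{u,0}=\ell_u$, the cell determines the image of $\delta$ in $H_{T_0}$. By Lemma \ref{points} and Theorem \ref{local}, it therefore determines $\CL_{T_0}$, $I$ and $\mathbf a$.

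\smallskip\noindent{\bf Step 1: the pairing in coordinates.} Write the elements of $E_T(i)$ as
\[x=x_0+\sum_{f_u\mid i}x_u\pi_{u,i},\qquad x_0\in E_{T_0}(i),\quad x_u\in\Fp,\]
and put $x_u=0$ if $f_u\nmid i$. These coordinates identify the spaces $E_T(i)$ for all $\delta$ in the cell. Under \eqref{pairing}, a basis of $\CL_{T_0}(p-i)$ gives $O(b)$ linear forms $\varphi_1,\dots,\varphi_{n_0}$ which depend only on the cell. The rest of $\CL_T(p-i)$ is a sum of lines, one for each $v$ with $f_v\mid p-i$. Put $M^{(i)}_{vu}=[\pi_{u,i},\ell_v]$. By \eqref{oneplace} and \eqref{tame}, a suitable generator of the $v$-th line gives the form
\begin{equation}\label{row}
\psi_v(x)=\langle x,\delta\rangle_{\fl_v}=[x_0,\ell_v]+\sum_{f_u\mid i}x_uM^{(i)}_{vu}-x_v\Bigl([\delta_0,\ell_v]+\sum_{u\ne v}M^{(p-1)}_{vu}\Bigr).
\end{equation}
The last term occurs only if $f_v=1$.

Let $W=E_T(i)$ if $i<p-1$. If $i=p-1$, all the forms vanish on $\delta$, whose coordinates are $(\delta_0;1,\dots,1)$, and we let $W=E_T(0)/\langle\delta\rangle$. In both cases $W_0=E_{T_0}(i)$ embeds in $W$, as $n\ge1$. By Lemma \ref{duality}, the common kernel of the forms on $W$ has dimension $S_i$, and the space of relations among them has dimension $S_{p-i}$. So the numbers $a$ and $e$ attached to this system are $a_i$ and $e_i$.

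\smallskip\noindent{\bf Step 2: the random entries.} Call $M^{(i)}_{vu}$ a \emph{far entry} if $f_u\mid i$, $f_v\mid p-i$, and $u,v$ are far. For $u<v$ it equals $\xi_{u,v,i}$. For $u>v$, the product formula for $\pi_{u,i}$ and $\pi_{v,p-i}$, with \eqref{oneplace} and \eqref{tame}, gives
\[f_v^{-1}M^{(i)}_{vu}=f_u^{-1}\xi_{v,u,p-i}+\langle\pi_{u,i},\pi_{v,p-i}\rangle_\Sigma.\]
The last term depends only on the cell. Thus the far entries, for all $i$ together, are obtained from the far symbols by an affine bijection. The remaining terms of \eqref{row} are near data. By Proposition \ref{equi}(2) we may now treat the far entries in each cell as independent uniform elements of $\Fp$, with a negligible total error.

\smallskip\noindent{\bf Step 3: the hypotheses of Lemma \ref{random}.} Suppose first that $i=p-1$. The random part of $\psi_v(x)$ is $\sum(x_u-x_v)M^{(p-1)}_{vu}$, summed over $u$ far from $v$. So the $\psi_v$ are independent, and each is uniform subject to its restriction to
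\[U_v=\{x\in W:x_u=x_v\text{ for all $u$ far from }v\}.\]
If $x\notin W_0$, then $x_u\ne x_{u'}$ for some $u,u'\ge1$, and $x\in U_v$ forces $v$ to be close to $u$ or to $u'$.

Now condition on all the $M^{(p-1)}_{vu}$. The systems with $i<p-1$ become independent of one another. In each of them the $\psi_v$ are independent, and each is uniform subject to its restriction to
\[U_v=\{x\in W:x_u=0\text{ for all $u$ far from }v\}.\]
If $x\notin W_0$, then some $x_u$ with $u\ge1$ is nonzero, and $x\in U_v$ forces $v$ to be close to $u$. In both cases $\dim U_v\le\dim W_0+b$, so we can take $B=O(b)$.

Condition (H1) is $(*_i)$. Condition (H2) follows from $(*_{p-i})$. Indeed, suppose $y\in\CL_{T_0}(p-i)\subset H_T$ is orthogonal to $E_T(i)$. By Lemma \ref{duality}, $y$ is the image of a class in $E_T(p-i)$ which is trivial above every $\ell_v$. This class lies in $E_{T_0}(p-i)$ and is killed by every $[\,\cdot\,,\ell_v]$, so it is zero.

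\smallskip\noindent{\bf Step 4: conclusion.} By Proposition \ref{equi}(1), the cells violating some $(*_j)$ contain at most $p^{O(b)-N_1}\#\CD$ elements, up to a negligible error. In the other cells apply Lemma \ref{random}(2), first for $i=p-1$ and then conditionally for the other $i$. Both $\dim W$ and the number of forms $\psi_v$ are at least $N_1-b-1$, and the latter is at most $L^2$. This proves \eqref{law}.

For \eqref{tail} we may assume $|D_i|\ge2$. If $D_i\le-2$, then $a_i\le0$, and Lemma \ref{random}(1) needs only $(*_i)$. This fails for at most $p^{O(b)-N_{p-i}}\#\CD$ elements, up to a negligible error, and $N_{p-i}\ge|D_i|$. If $D_i\ge2$, argue in the same way with $(*_{p-i})$ and $N_i\ge|D_i|$.
\end{proof}

\subsection{Proofs of the statistical theorems}
There are only $(\log X)^{O(1)}$ types, so the last terms in \eqref{law} and \eqref{tail} stay negligible when summed over types. To sum the other terms we use the Selberg--Delange theorem \cite[Chapter II.5]{Te}. For $\mathbf z=(z_c)_{c\in\Fp^\times}$ in a bounded subset of $\mathbb C^{p-1}$, with mean $\tilde z$, it gives
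\begin{equation}\label{SD}
\sum_{\delta\le X}\ \prod_{\ell\mid\delta,\ \ell\ne p}z_{\ell\bmod p}=X(\log X)^{\tilde z-1}\Bigl(C(\mathbf z)+O\Bigl(\frac1{\log X}\Bigr)\Bigr).
\end{equation}
Here $C$ is continuous, and it is positive when the $z_c$ are non-negative and not all zero. A proportion $\alpha_i$ of the residue classes contributes $+1$ to $D_i$, and a proportion $\alpha_{p-i}$ contributes $-1$. The class $1$ contributes nothing. Hence for fixed $z,w>0$,
\begin{equation}\label{SD2}
\sum_{\delta\le X}z^{D_i}w^{N_1}\asymp X(\log X)^{\alpha_i(z-1)+\alpha_{p-i}(z^{-1}-1)+(w-1)/(p-1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Let $R(X)$ be the right side in the theorem, and put $A_i=\sum_{\delta\le X}p^{-|D_i|}$. We first show that
\begin{equation}\label{sumA}
\sum_iA_i\asymp R(X).
\end{equation}
If $\alpha_{p-i}=0$, then $D_i\ge0$ and $A_i\asymp X(\log X)^{-\alpha_i(p-1)/p}$ by \eqref{SD2}. Here $\alpha_i(p-1)\ge1$. The index $i=2$ is of this kind and gives equality.

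If $\alpha_{p-i}>0$, put $z_0=(\alpha_{p-i}/\alpha_i)^{1/2}$, which lies between $p^{-1/2}$ and $p^{1/2}$. For $D\in\Z$ we have
\[p^{-|D|}=\frac1{2\pi}\int_{-\pi}^{\pi}z^D\sum_{m\in\Z}p^{-|m|}z^{-m}\,d\phi,\qquad z=z_0\exp(\sqrt{-1}\,\phi).\]
On this circle
\[\alpha_i(z-1)+\alpha_{p-i}(z^{-1}-1)=-(\sqrt{\alpha_i}-\sqrt{\alpha_{p-i}})^2-2\sqrt{\alpha_i\alpha_{p-i}}\,(1-\cos\phi).\]
So \eqref{SD} and Laplace's method at $\phi=0$ give $A_i\asymp X(\log X)^{-(\sqrt{\alpha_i}-\sqrt{\alpha_{p-i}})^2}L^{-1/2}$. If the minimum defining $\theta$ is attained at an index with $\alpha_{p-i}=0$, then $\theta>1/p$ and the first term of $R(X)$ dominates. This proves \eqref{sumA} in all cases.

We have $1-P_a(0)=1-\prod_{j>|a|}(1-p^{-j})\asymp p^{-|a|}$. Hence $\sum_{\delta\le X}(1-P_{a_i}(0))\asymp A_i$. For each type use the better of \eqref{law} and \eqref{tail}. Up to a negligible error, the last sum then differs from $\#\{\delta\le X:e_i>0\}$ by at most
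\[(\log X)^{o(1)}\sum_{\delta\le X}\min(p^{-|D_i|},p^{-N_1/2})\le(\log X)^{o(1)}\sum_{\delta\le X}w^{4|D_i|+N_1},\qquad w=p^{-1/6}.\]
We claim that this is $o(R(X))$. If $\alpha_{p-i}>0$, then $w^{4|D_i|}\le z_0^{D_i}$, and \eqref{SD2} bounds the sum on the right by $O(X(\log X)^{-\theta-(1-w)/(p-1)})$. If $\alpha_{p-i}=0$, it gives the bound $O(X(\log X)^{-(2-w^4-w)/(p-1)})$. This suffices, because
\[\frac{2-w^4-w}{p-1}-\frac1p=\frac{(1-w)(1-w^4-w^5)}{p-1}>0,\]
as $w^4\le3^{-2/3}<1/2$. Therefore $\sum_i\#\{\delta\le X:e_i>0\}\asymp R(X)$. By Theorem \ref{A}, an integer $\delta>1$ is an exception exactly when some $e_i$ is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clt}]
Taking $w=1$ and $z$ near $1$ in \eqref{SD2} shows that $D_i/L\to\alpha_i-\alpha_{p-i}\ne0$ in probability. By Theorem \ref{B} it follows that $S=\sum_{\ell\mid\delta,\ \ell\ne p}\nu(\ell)+O(1)$ for almost all $\delta\le X$. Now take $z_c=\exp(\sqrt{-1}\,\tau\nu(c)/\sqrt{v_pL})$ in \eqref{SD}, with $\tau$ real. The characteristic function of the normalized sum tends to $\exp(-\tau^2/2)$.
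\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose $\delta_1$ with indices $\mathbf a$, and a prime $q\nmid\delta_1$ with $q\equiv1+p\pmod{p^2}$. Let $\delta'$ be a $p$-th power-free product of primes congruent to $1$ modulo $p$ and not dividing $q\delta_1$. By \eqref{SD} there are $\gg X(\log X)^{1/(p-1)-1}$ such $\delta'\le X$, since omitting finitely many primes changes the count by a bounded factor. For a suitable $0\le m<p$ we have $q^m\delta'\equiv1\pmod{p^2}$, and then $\delta_1q^m\delta'$ has indices $\mathbf a$. So the denominator in the theorem is $\gg_{\mathbf a}X(\log X)^{1/(p-1)-1}$.

Every $\delta$ with indices $\mathbf a$ satisfies $D_{p-1}\le a_{p-1}+2$. Sum \eqref{law} over the types with this property. For fixed $0<z<1$, by \eqref{SD2}, the total error is at most
\[(\log X)^{o(1)}z^{-a_{p-1}-2}\sum_{\delta\le X}z^{D_{p-1}}p^{-N_1/2}\le X(\log X)^{z+p^{-1/2}/(p-1)-1+o(1)},\]
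plus a negligible term. For small $z$ this is of smaller order than the denominator.
\end{proof}

\end{document}
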